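\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,fullpage,tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathbb{G}_{\R,\geq 0}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{algorithm}[thm]{Algorithm}

\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Wilson loop diagrams in one revolution: short proofs for Grassmann necklaces, dimensions, and denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An admissible Wilson loop diagram with $k$ propagators determines a positroid cell. Agarwala, Fryer, and Yeats proved that a greedy algorithm computes the Grassmann necklace of this cell, that the cell has dimension $3k$, and that the denominator of the diagram's integrand is the square-free part of the product of the necklace minors. We derive all three theorems from one short lemma about the algorithm. As the starting vertex makes one revolution, each propagator moves four times. Counting the propagators involved in these moves gives the dimension, and recording where the moves land gives the denominator.
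\end{abstract}

\section{Introduction}

This paper is about the positroid cell $\Sigma(W)$ of an admissible Wilson loop diagram $W$. Its purpose is to give short and elementary proofs of the basic theorems describing this cell.

Wilson loop diagrams index the terms in the twistor expansion of tree level amplitudes in SYM $N=4$ theory. A diagram with $k$ propagators and $n$ vertices comes with a $k\times n$ matrix $C(W)$ and with an integrand whose denominator $R(W)$ is a polynomial in the entries of that matrix \cite{HS}. Agarwala and Marin-Amat \cite{AM} showed that the matroid of $C(W)$ is a positroid, so that it labels a cell $\Sigma(W)$ of the positive Grassmannian $\Gr(k,n)$.

In \cite{AFY}, Agarwala, Fryer, and Yeats proved three theorems about this cell. They gave an algorithm which reads its Grassmann necklace from the diagram, they showed that $\dim\Sigma(W)=3k$, and they identified $R(W)$ with the square-free part of the product of the necklace minors of $C(W)$. Their proofs depend on a classification of small configurations of propagators, followed by a case by case induction. The dimension needs a second induction, which follows the plusses of the Le diagram when a propagator is added, and the denominator needs a separate study of the irreducible factors of the minors.

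The dimension had been found earlier by Marcott \cite{Marcott}, as a consequence of a more general theory. His argument goes through minimal presentations of transversal matroids and Ford's theorem on the expected codimension of positroid varieties \cite{Ford}. Since then, the necklace algorithm has been extended to generalized Wilson loop diagrams by Agarwala, Delaney, and Yeats \cite{ADY}, and the denominator theorem has been used by Agarwala and Marcott \cite{AMar} in their work on the cancellation of spurious poles.

Here we prove all three theorems of \cite{AFY} for every admissible diagram, keeping the diagram fixed throughout. We run the algorithm on the integers instead of on the circle, and use only one fact about its global behaviour: once it is too late to go around a propagator, everything inside that propagator is served before its far end is reached (Lemma~\ref{lem:inside}). This tells us exactly how the output changes when the starting vertex advances, and the dimension becomes the count $k(k+3)-k^2$. Apart from the definition of $\Sigma(W)$, the only outside result we need is the standard formula for the dimension of a positroid cell in terms of its permutation.

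Several ingredients have earlier sources. The algorithm and the polynomials $r_i$ of Section~\ref{sec:poles} are those of \cite{AFY}. Lemma~\ref{lem:inside} strengthens \cite[Lemma 3.13]{AFY}, and its proof uses the same configuration of three propagators. The idea of treating the propagators inside a given one as a block appears in \cite[Proposition 5.3]{AFY}. The chain in Lemma~\ref{lem:chain} is analogous to a chain of rejections in the algorithm of Gale and Shapley \cite{GS}, and Lemma~\ref{lem:rank} is a formula from \cite{ABCGPT}. What is new is the strengthened lemma and the direct route from it to the three theorems.

\subsection{Roadmap}

Section~\ref{sec:background} fixes notation for diagrams and positroids. In Section~\ref{sec:GN} we prove the two lemmas which control the algorithm, and show that it computes the Grassmann necklace (Theorem~\ref{thm:GN}). Section~\ref{sec:dim} computes the dimension (Theorem~\ref{thm:dim}) and Section~\ref{sec:poles} the denominator (Theorem~\ref{thm:denom}). These last two sections are independent of each other.

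\section{Background}\label{sec:background}

\subsection{Wilson loop diagrams}

Place vertices $1,\dots,n$ counterclockwise on a circle, and call the arc from $e$ to $e+1$ {\bf edge} $e$. Any integer may be used to name a vertex or an edge, by reduction modulo $n$. Intervals such as $[a,b]$ and $[a,b)$ are always intervals of integers.

\begin{dfn}
A {\bf Wilson loop diagram} $W=(\cP,[n])$ is a set $\cP$ of unordered pairs of edges, called {\bf propagators}. The propagator $p=(a,b)$ has one {\bf end} on each of the edges $a$ and $b$, and is {\bf supported} on the vertices $V(p)=\{a,a+1,b,b+1\}$. The diagram is {\bf admissible} if
\begin{enumerate}
\item $n\geq|\cP|+4$,
\item $|\bigcup_{p\in Q}V(p)|\geq |Q|+3$ for every non-empty $Q\subseteq\cP$, and
\item there are no propagators $(a,b)$, $(c,d)$ with $1\le a<c<b<d\le n$.
\end{enumerate}
\end{dfn}

From now on $W$ is admissible and $k=|\cP|$. A {\bf lift} of $p$ is a pair of integers $(a,b)$ with $a<b<a+n$ which reduces to $p$. If $(a,b)$ is a lift then so are $(b-n,a)$ and $(b,a+n)$. Condition 2 gives $|V(p)|=4$, so the integers supporting $p$ are
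\[\cdots<b-n<b-n+1<a<a+1<b<b+1<a+n<\cdots.\]

By condition 3 we can draw the propagators as disjoint chords, and this orders the ends on each edge counterclockwise. On edge $e$, the propagator with lift $(e,b)$ comes before the one with lift $(e,d)$ when $b>d$. Equivalently, $(c,e)$ comes before $(a,e)$ when $c>a$. The propagators supported on a vertex $v$ are ordered by listing the ends on edge $v-1$ and then those on edge $v$. If $p$ is earlier than $q$ in this list we say that $p$ {\bf precedes} $q$ at $v$.

Given a lift $(a,b)$ of $p$, a propagator $q\neq p$ is {\bf inside} $(a,b)$ if it has a lift $(c,d)$ with $a\le c<d\le b$. Thus the propagators inside $(a,b)$ are those on one side of the chord $p$. As the chords are disjoint, the following hold for every $q\neq p$.
\begin{itemize}
\item[(P1)] $q$ is inside exactly one of $(a,b)$ and $(b,a+n)$.
\item[(P2)] $q$ is inside $(a,b)$ if it comes after $p$ on edge $a$, or has an end on an edge $c$ with $a<c<b$, or precedes $p$ at vertex $b$.
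\item[(P3)] If $q$ is inside $(a,b)$ and is supported on $v\in\{a,a+1\}$, then $p$ precedes $q$ at $v$.
\end{itemize}

The matrix $C(W)$ has rows indexed by $\cP$ and columns indexed by the vertices. Its $(p,v)$ entry is an indeterminate $x_{p,v}$ if $v\in V(p)$, and is $0$ otherwise. For $p$ and $q$ with ends on edge $e$, write
\[[p,q]_e=x_{p,e}\,x_{q,e+1}-x_{q,e}\,x_{p,e+1}.\]

\begin{dfn}\label{dfn:R}
If the propagators ending on edge $e$ are $p_1,\dots,p_r$, in order, put
\[R_e=x_{p_1,e+1}\,[p_1,p_2]_e\cdots[p_{r-1},p_r]_e\,x_{p_r,e},\]
with $R_e=1$ when $r=0$. The {\bf denominator} of $W$ is $R(W)=\prod_{e=1}^nR_e$.
\end{dfn}

\subsection{Positroids, Grassmann necklaces, and affine permutations}

Consider a positroid of rank $k$ on $[n]$, that is, the matroid of a point of $\Gr(k,n)$. For $i\in\Z$, name the ground set by the integers in $[i,i+n-1]$ and let $B_i\subseteq[i,i+n-1]$ be the lexicographically least basis. The sequence $(B_1,\dots,B_n)$, read modulo $n$, is the {\bf Grassmann necklace} \cite[section 16]{Postnikov}. Since $B_i$ is the set of pivot columns, the size of $B_i\cap[i,t]$ is the rank of $[i,t]$. Hence
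\begin{equation}\label{eq:pivot}
|B_i\cap[i,t]|\geq|J\cap[i,t]|\qquad\text{for every basis $J\subseteq[i,i+n-1]$ and every $t\in\Z$.}
\end{equation}

If $i\notin B_i$ then $B_{i+1}=B_i$, and we set $f(i)=i$. Otherwise $B_{i+1}=(B_i\setminus\{i\})\cup\{f(i)\}$ for a unique integer $f(i)$. The resulting bijection $f:\Z\to\Z$ is the {\bf bounded affine permutation} of the positroid, and $B_i=\{f(h): h<i\le f(h)\}$ \cite[section 3]{KLS}. The cell of the positroid has dimension
\begin{equation}\label{eq:length}
k(n-k)-\big|\{(h,i)\ :\ 1\le i\le n,\ h<i,\ f(h)>f(i)\}\big|;
\end{equation}
see \cite[Proposition 17.10]{Postnikov} and \cite[Theorems 3.16 and 5.9]{KLS}. This dimension is also the number of plusses in its Le diagram \cite[Theorem 6.5]{Postnikov}. We use \eqref{eq:length} in the following form.

\begin{lem}[\cite{ABCGPT}]\label{lem:rank}
The cell has dimension $\sum_{i=1}^n\big|B_i\cap[i,f(i))\big|-k^2$.
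\end{lem}

\begin{proof}
For fixed $i$, the values $f(h)$ counted in \eqref{eq:length} are the elements of $B_i$ greater than $f(i)$. As $f(i)\notin B_i$, there are $k-|B_i\cap[i,f(i))|$ of them. Now sum over $i$.
\end{proof}

\subsection{The positroid of a diagram}

The column matroid $M(W)$ of $C(W)$ is a positroid \cite[Corollary 3.39]{AM}, and $\Sigma(W)$ denotes its cell. We need this result only so that $\Sigma(W)$ is defined. Below, $B_i$ and $f$ refer to $M(W)$.

Once $i$ is fixed, a {\bf matching} is an injective map $\sigma:\cP\to[i,i+n-1]$ such that each $\sigma(p)$ supports $p$. The nonzero terms in the maximal minor of $C(W)$ on columns $J$ correspond to the matchings with image $J$, and different matchings give different monomials. So, as soon as one matching exists, the bases of $M(W)$ are exactly the images of the matchings.

\section{Grassmann necklaces of Wilson loop diagrams}\label{sec:GN}

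\subsection{The algorithm on the integers}

The following is \cite[Algorithm 3.7]{AFY}, except that we do not reduce its output modulo $n$.

\begin{algorithm}\label{alg:GN}
Fix a starting vertex $i\in\Z$, and declare every propagator to be {\bf waiting}. Visit $j=i,i+1,i+2,\dots$ in turn. If some waiting propagator is supported on $j$, take the first such propagator $p$ in the order at $j$ and set $I_i(p)=j$. We say that $p$ is {\bf served} at $j$, after which it is no longer waiting.
\end{algorithm}

While anything is waiting, any $n$ consecutive visits serve at least one propagator. So $I_i$ is an injective function $\cP\to\Z$, and $I_{i+n}(p)=I_i(p)+n$. We also write $I_i$ for the image of this function.

\begin{eg}\label{eg:main}
Take $n=7$ with $p=(1,6)$, $q=(1,5)$, and $s=(1,4)$, as in \cite[Example 5.2]{AFY}. The order on edge $1$ is $p,q,s$, and the algorithm gives the following values.
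\[
\begin{tikzpicture}[baseline=(current bounding box.center)]
\draw (0,0) circle (1.3);
\foreach \v in {1,...,7} {
  \fill ({360*\v/7}:1.3) circle (1.5pt);
  \node at ({360*\v/7}:1.6) {\footnotesize $\v$};
}
\draw[thick] ({360*1.25/7}:1.3) -- ({360*6.5/7}:1.3) node[midway,left] {\footnotesize $p$};
\draw[thick] ({360*1.5/7}:1.3) -- ({360*5.5/7}:1.3) node[pos=0.7,left] {\footnotesize $q$};
\draw[thick] ({360*1.75/7}:1.3) -- ({360*4.5/7}:1.3) node[midway,left] {\footnotesize $s$};
\end{tikzpicture}
\qquad\qquad
\begin{array}{c|cccccccc}
i&1&2&3&4&5&6&7&8\\ \hline
I_i(p)&1&2&6&6&7&7&7&8\\
I_i(q)&2&5&5&5&6&6&8&9\\
I_i(s)&4&4&4&4&5&8&9&11
\end{array}
\]
\end{eg}

Everything in this paper rests on the next lemma.

\begin{lem}\label{lem:inside}
Let $(a,b)$ be a lift of $p$, and let $i\le a+1$. Then $I_i(q)<b$ for every $q$ inside $(a,b)$, and $I_i(p)\le b$.
\end{lem}

\begin{proof}
The first assertion implies the second, because everything which precedes $p$ at $b$ is inside $(a,b)$ by (P2). We argue by induction on $b-a$.

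Let $q$ be inside $(a,b)$, with lift $(c,d)$ in $[a,b]$. By induction $I_i(q)\le d$, so we need only exclude $I_i(q)=d=b$. In that case $a<c$, and $q$ was waiting at $c+1$ but was not served there. So $I_i(s)=c+1$ for some $s$ which comes before $q$ on edge $c$. By (P2), $s$ is inside $(a,b)$. A propagator $(c,d')$ with $d'\le b$ does not come before $(c,b)$, so $s$ has a lift $(c',c)$ with $c'\geq a$. Induction now gives $I_i(s)\le c$, a contradiction.
\end{proof}

Every propagator has a lift $(a,b)$ with $i-1\le a<b\le i+n-2$. Lemma~\ref{lem:inside} therefore gives $I_i\subseteq[i,i+n-2]$, and in particular $I_i$ is a matching.

We can now describe what happens when the starting vertex advances by one.

\begin{lem}\label{lem:chain}
Put $v_0=i$. As long as $v_t=I_i(p_t)$ for some propagator $p_t$, let $v_{t+1}$ be the next integer after $v_t$ which supports $p_t$. This gives a chain $v_0<\dots<v_m$ with $m\geq0$ and $v_m\notin I_i$. Then $I_{i+1}(p_t)=v_{t+1}$ for $0\le t<m$, and $I_{i+1}$ agrees with $I_i$ on all other propagators.
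\end{lem}

\begin{proof}
Call the run of the algorithm from $i$ the old run, and the run from $i+1$ the new run. We first claim that the old run serves everything preceding $p_t$ at $v_{t+1}$ before it reaches $v_{t+1}$. If $p_t$ has an end on edge $v_t$, then $v_{t+1}=v_t+1$. The propagators in question then also precede $p_t$ at $v_t$, where $p_t$ was served, so they were served earlier. Otherwise $(v_t-1,v_{t+1})$ is a lift of $p_t$, and the claim follows from (P2) and Lemma~\ref{lem:inside}.

If $m=0$ then nothing is served at $i$ and the two runs agree. If $m>0$, then just after $v_0$ the waiting propagators of the new run are those of the old run together with $p_0$. Suppose the same holds just after $v_t$, with $p_t$ as the extra propagator. No integer strictly between $v_t$ and $v_{t+1}$ supports $p_t$, so the runs make the same choices there. At $v_{t+1}$ the new run serves $p_t$, by the claim. If $t+1<m$ the old run serves $p_{t+1}$, which becomes the extra propagator. If $t+1=m$ the old run serves nothing, and the runs agree from then on.
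\end{proof}

Say that $p$ {\bf moves} at step $i$ if $I_{i+1}(p)\neq I_i(p)$. By Lemma~\ref{lem:chain} a move always takes $p$ to the next integer supporting it. Since $I_{i+n}(p)=I_i(p)+n$, we obtain the following, which recovers \cite[Lemma 3.15]{AFY}.

\begin{cor}\label{cor:four}
In any $n$ consecutive steps each propagator $p$ moves exactly four times, arriving once at each vertex of $V(p)$, in cyclic order.
\end{cor}

\subsection{From the algorithm to the Grassmann necklace}

Fix $i$. A {\bf couple} of a matching $\sigma$ is a pair of propagators with ends on a common edge $e$ which $\sigma$ sends to the integers $e$ and $e+1$. The value $\sigma(p)$ is adjacent to only one end of $p$, so distinct couples are disjoint. Swapping the two values within a couple gives a matching with the same image and the same couples. We call $\sigma$ {\bf sorted} if, in each couple, the propagator which comes first on edge $e$ is sent to $e$. Any matching can be sorted by such swaps.

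\begin{thm}\label{thm:GN}
The function $I_i$ is the unique sorted matching with image $B_i$. In particular, Algorithm~\ref{alg:GN} computes the Grassmann necklace of $M(W)$.
\end{thm}

\begin{proof}
Let $\sigma$ be a sorted matching with image $B_i$; at least one exists. Suppose that $\sigma\ne I_i$, and let $j$ be the least integer with $\sigma^{-1}(j)\neq I_i^{-1}(j)$. The set $A$ of propagators waiting when the algorithm reaches $j$ is then also the set of $q$ with $\sigma(q)\geq j$. One of the two matchings uses $j$, so some member of $A$ is supported on $j$. The algorithm serves the first such member, say $p$, at $j$, and so $\sigma(p)>j$. Let $(a,b)$ be the lift of $p$ with $j\in\{a,a+1\}$.

Any $q\in A\setminus\{p\}$ which is supported somewhere in $[j,b-1]$ has an end on an edge $c\in[j-1,b-1]$. If $c\le a$ then $q$ is supported on $j$, where $p$ precedes it, so $c=a$ and $q$ comes after $p$ on edge $a$. Whether or not $c\le a$, it follows from (P2) that $q$ is inside $(a,b)$, and so $I_i(q)<b$ by Lemma~\ref{lem:inside}. As $I_i(p)<b$ and the two matchings agree outside $A$, we have
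\[\{q:\sigma(q)<b\}\subseteq\{q: I_i(q)<b\}.\]
By \eqref{eq:pivot} the left side is at least as large as the right, so they are equal. Thus $j<\sigma(p)<b$, which forces $j=a$ and $\sigma(p)=a+1$.

If $a\notin B_i$, then changing $\sigma(p)$ to $a$ gives a lexicographically smaller basis. So $\sigma(q)=a$ for some $q\in A$. Since $p$ precedes $q$ at $a$, the propagator $q$ comes after $p$ on edge $a$. The couple $\{p,q\}$ now contradicts the assumption that $\sigma$ is sorted.
\end{proof}

The uniqueness in Theorem~\ref{thm:GN} also factors the minors.

\begin{cor}\label{cor:det}
Let $S\subseteq\cP$ contain both members or neither member of each couple of $I_i$. Then
\[\det\big(C(W)_{p,I_i(q)}\big)_{p,q\in S}=\prod[p,q]_e\ \prod x_{s,I_i(s)}.\]
The first product is over the couples in $S$, written with $I_i(p)=e$ and $I_i(q)=e+1$, and the second is over the remaining $s\in S$.
\end{cor}

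\begin{proof}
The nonzero terms of the determinant correspond to the matchings with image $I_i$ which agree with $I_i$ outside $S$. By Theorem~\ref{thm:GN}, these are exactly the matchings obtained from $I_i$ by swapping some of the couples in $S$. Each swap changes the sign.
\end{proof}

\section{Dimensions of the cells}\label{sec:dim}

A move from $a+1$ to $b$, for a lift $(a,b)$, may pass over other propagators. We first determine which ones.

\begin{lem}\label{lem:jump}
Let $(a,b)$ be a lift of $p$, and suppose that $I_i(p)=a+1$. Then $a+1<I_i(q)<b$ if and only if $q$ is inside $(a,b)$.
\end{lem}

\begin{proof}
If $a+1<I_i(q)<b$, then $q$ has an end on an edge strictly between $a$ and $b$, and (P2) applies. Conversely, let $q$ be inside $(a,b)$. Lemma~\ref{lem:inside} gives $I_i(q)<b$. Applied to the lift $(b-n,a)$, the same lemma shows that $i>b-n+1$, since otherwise $I_i(p)\le a$. So the only integers in $[i,a+1]$ which can support $q$ are $a$ and $a+1$. At these $p$ is still waiting, and it precedes $q$ by (P3). Hence $I_i(q)>a+1$.
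\end{proof}

\begin{thm}\label{thm:dim}
If $W$ is an admissible Wilson loop diagram with $k$ propagators, then $\Sigma(W)$ has dimension $3k$. Equivalently, its Le diagram has $3k$ plusses.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:GN} we have $B_i=I_i$, so the chain of Lemma~\ref{lem:chain} runs from $v_0=i$ to $v_m=f(i)$. The interval $[i,f(i))$ is therefore the disjoint union of the intervals $[I_i(p),I_{i+1}(p))$ for $p\in\cP$. Lemma~\ref{lem:rank} becomes
\[\dim\Sigma(W)+k^2=\sum_{p\in\cP}\ \sum_{i=1}^n\big|I_i\cap[I_i(p),I_{i+1}(p))\big|.\]
Fix $p$. By Corollary~\ref{cor:four} the inner sum has four nonzero terms, one for each move of $p$. The two moves along an edge contribute $1$ each. The other two go from $a+1$ to $b$ and from $b+1$ to $a+n$, for some lift $(a,b)$. By Lemma~\ref{lem:jump} they contribute $1$ each, plus the numbers of propagators inside $(a,b)$ and inside $(b,a+n)$. These two numbers add up to $k-1$ by (P1). So the inner sum is $k+3$, and
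\[\dim\Sigma(W)=k(k+3)-k^2=3k.\qedhere\]
\end{proof}

\begin{eg}
In Example~\ref{eg:main}, the values of $f$ on $1,\dots,7$ are $5,6,3,7,8,9,11$. The four moves of $q$ are $2\to5\to6\to8\to9$. The first passes over $s$ and the third over $p$, so they contribute $2+1+2+1=6$. The moves of $p$ contribute $1+3+1+1$ and those of $s$ contribute $1+3+1+1$. The dimension is $18-9=9$.
\end{eg}

\section{Poles of the integrand}\label{sec:poles}

Let $\Delta_{I_i}$ be the maximal minor of $C(W)$ on the columns $I_i$. Following \cite[Algorithm 5.1]{AFY}, put
\[S_i=\{p\in\cP: I_{i-1}(p)\neq I_i(p)\},\qquad r_i=\det\big(C(W)_{p,I_i(q)}\big)_{p,q\in S_i},\]
with $r_i=1$ if $S_i$ is empty. A move has length less than $n$, so $S_i$ is the same whether or not we reduce modulo $n$.

\begin{rmk}
We list the columns of $r_i$ in the order corresponding to its rows. This makes $r_i$ independent of the ordering of $\cP$, and gives the values computed in \cite[Example 5.2]{AFY}. Any other listing changes $r_i$ by at most a sign.
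\end{rmk}

The quadratic factors of $R(W)$ come from neighbouring ends on an edge. The next lemma shows that the algorithm treats these ends together.

\begin{lem}\label{lem:lock}
Suppose that $p$ comes immediately before $q$ on edge $e\in\Z$. Then $I_i(p)=e$ if and only if $I_i(q)=e+1$.
\end{lem}

\begin{proof}
Let $(c,e)$ and $(a,e)$ be lifts of $p$ and $q$ respectively, so that $p$ is inside $(a,e)$.

Suppose that $I_i(p)=e$. Then $i>a+1$ by Lemma~\ref{lem:inside}, so no integer in $[i,e-1]$ supports $q$, and $q$ is waiting at $e+1$. Anything other than $p$ which precedes $q$ at $e+1$ also precedes $p$ at $e$, and so has been served. Hence $I_i(q)=e+1$.

Suppose that $I_i(q)=e+1$. As $p$ precedes $q$ at $e+1$, we have $I_i(p)\le e$. If $I_i(p)<e$, then $i\le I_i(p)\le c+1$. Anything other than $p$ which precedes $q$ at $e$ is inside $(c,e)$ by (P2), and so is served before $e$ by Lemma~\ref{lem:inside}. But then $q$ would be served at $e$. Hence $I_i(p)=e$.
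\end{proof}

By the {\bf factors} of $R(W)$ we mean the polynomials $x_{p_1,e+1}$, $[p_j,p_{j+1}]_e$, and $x_{p_r,e}$ of Definition~\ref{dfn:R}. Their {\bf leading monomials} are
\[x_{p_1,e+1},\qquad x_{p_j,e}\,x_{p_{j+1},e+1},\qquad x_{p_r,e}.\]
Each of the $4k$ variables occurs in exactly one leading monomial. The factors are irreducible and no two are proportional, so $R(W)$ is square-free. Call a factor {\bf active} at $i$ if its leading monomial divides $\mu_i=\prod_{p\in\cP}x_{p,I_i(p)}$. Lemma~\ref{lem:lock} says that a factor is active as soon as one variable of its leading monomial divides $\mu_i$.

\begin{prop}\label{prop:active}
Up to sign, $\Delta_{I_i}$ is the product of the factors which are active at $i$. Moreover, $r_i$ is exactly the product of the factors which are active at $i$ but not at $i-1$.
\end{prop}

\begin{proof}
Let $\{p,q\}$ be a couple of $I_i$, with $I_i(p)=e$ and $I_i(q)=e+1$. As $I_i$ is sorted, $p$ is not last on edge $e$. By Lemma~\ref{lem:lock} the propagator immediately after $p$ is served at $e+1$, so it is $q$, and $[p,q]_e$ is an active factor. Conversely, by the same lemma, every active quadratic factor comes from a couple. The variables $x_{s,I_i(s)}$, for $s$ in no couple, are therefore the active linear factors. Corollary~\ref{cor:det} with $S=\cP$ gives the first statement.

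Next, $p\in S_i$ if and only if $x_{p,I_i(p)}$ does not divide $\mu_{i-1}$. This happens if and only if the factor with $x_{p,I_i(p)}$ in its leading monomial is not active at $i-1$. So $S_i$ contains both members or neither member of each couple of $I_i$, and Corollary~\ref{cor:det} with $S=S_i$ gives the second statement.
\end{proof}

\begin{thm}\label{thm:denom}
For every admissible Wilson loop diagram $W$ we have $R(W)=\prod_{i=1}^nr_i$. In the polynomial ring $\R[x_{p,v}]$, the radical of the ideal generated by $\prod_{i=1}^n\Delta_{I_i}$ is generated by $R(W)$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:four}, each variable divides $\mu_i$ but not $\mu_{i-1}$ for exactly one $i\in[n]$. So each factor of $R(W)$ is active at $i$ but not at $i-1$ for exactly one $i\in[n]$, and Proposition~\ref{prop:active} gives $\prod_ir_i=R(W)$. The same proposition shows that the irreducible factors of $\prod_i\Delta_{I_i}$ are precisely those of $R(W)$. Since $R(W)$ is square-free, it generates the radical.
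\end{proof}

\begin{eg}
Reading the moves from the table in Example~\ref{eg:main}, the polynomials $r_1,\dots,r_7$ are
\[[p,q]_1\,x_{s,4},\qquad x_{p,2}\,x_{q,5},\qquad x_{p,6},\qquad 1,\qquad x_{s,5}\,x_{q,6}\,x_{p,7},\qquad x_{s,1},\qquad [q,s]_1.\]
Their product is $\big(x_{p,2}[p,q]_1[q,s]_1x_{s,1}\big)(x_{s,5}x_{s,4})(x_{q,6}x_{q,5})(x_{p,7}x_{p,6})=R_1R_4R_5R_6=R(W)$.
\end{eg}

\begin{thebibliography}{99}

\bibitem{ADY}
S.~Agarwala, C.~Delaney, and K.~Yeats.
Rado matroids and a graphical calculus for boundaries of Wilson loop diagrams.
arXiv:2401.05592.

\bibitem{AFY}
S.~Agarwala, S.~Fryer, and K.~Yeats.
Combinatorics of the geometry of Wilson loop diagrams II: Grassmann necklaces, dimensions, and denominators.
arXiv:1910.12158.

\bibitem{AMar}
S.~Agarwala and C.~Marcott.
Cancellation of spurious poles in $N=4$ SYM: physical and geometric.
arXiv:2105.00541.

\bibitem{AM}
S.~Agarwala and E.~Marin-Amat.
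Wilson loop diagrams and positroids.
{\em Comm. Math. Phys.}, 350:569--601, 2017. arXiv:1509.06150.

\bibitem{ABCGPT}
N.~Arkani-Hamed, J.~Bourjaily, F.~Cachazo, A.~Goncharov, A.~Postnikov, and J.~Trnka.
{\em Grassmannian Geometry of Scattering Amplitudes}.
Cambridge University Press, 2016. arXiv:1212.5605.

\bibitem{Ford}
N.~Ford.
The expected codimension of a matroid variety.
{\em J. Algebraic Combin.}, 41:29--47, 2015.

\bibitem{GS}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
{\em Amer. Math. Monthly}, 69:9--15, 1962.

\bibitem{HS}
P.~Heslop and A.~Stewart.
The twistor Wilson loop and the amplituhedron.
{\em J. High Energy Phys.}, 10:142, 2018.

\bibitem{KLS}
A.~Knutson, T.~Lam, and D.~E. Speyer.
Positroid varieties: juggling and geometry.
{\em Compos. Math.}, 149:1710--1752, 2013.

\bibitem{Marcott}
C.~Marcott.
Basis shape loci and the positive Grassmannian.
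arXiv:1904.13361.

\bibitem{Postnikov}
A.~Postnikov.
Total positivity, Grassmannians, and networks.
arXiv:math/0609764.

\end{thebibliography}

\end{document}
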